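\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\title{Desuspension in Transversal Homotopy Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\hofib}{\mathrm{hofib}}

\begin{document}
\maketitle

\section{Introduction}

This paper compares transversal homotopy theory with ordinary homotopy theory. Following a suggestion of Baez and Dolan, Woolf \cite{Woolf} attached to each Whitney stratified manifold $X$ the monoids $\psi_n(X)$ of transversal maps $S^n\to X$ up to homotopy through transversal maps. He constructed a suspension
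$$E:\psi_n(X)\to\psi_{n+1}(\Su X),$$
left open whether it obeys a Freudenthal theorem, predicted the stable monoids of spheres, and noted the lack of tools for computation. We show that once the pre-image of the strata is specified abstractly, together with its neighbourhood, the rest is ordinary homotopy theory. This is exactly true in the metastable range, and for questions of existence it is true up to one suspension beyond that range.

The comparison is easy to describe. Let $Z\subset X$ be the union of the strata of positive codimension and let $U=X-Z$. Given a transversal map $f:S^n\to X$, take a small neighbourhood $N$ of $f^{-1}Z$ and glue it to $U$ along its boundary. Then $f$ factors as
$$S^n\stackrel{\hat f}{\longrightarrow} T_f=U\cup_{\partial N}N\longrightarrow X.$$
When $X$ is a sphere stratified by a point and its complement, $f^{-1}Z$ is a framed tangle, $T_f$ is its Thom space and $\hat f$ its collapse map. In general $f^{-1}Z$ is singular and $T_f$ mixes its topology with that of $U$. An ordinary homotopy of $\hat f$ may change the pre-image of $Z$ drastically, so the class of $\hat f$ appears to discard just what the transversal theory was designed to record. Nevertheless it governs desuspension. There are three main results.
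\begin{enumerate}
\item \emph{The stable monoids} (Theorem \ref{stable}). For every $X$ there is an exact sequence
$$\pi^s_n(U)\to\psi^{\rm S}_n(X)\to \Fr_n(X)\to\pi^s_{n-1}(U),$$
where $\Fr_n(X)$ is the monoid of abstract stably framed stratified germs over $X$.
\item \emph{Desuspension with no upper bound on the dimension} (Theorem \ref{onestep}). Suppose $Z$ has codimension at least $2$ and $n\geq4$. If a stable class $g$ comes from $\psi_n(X)$ then $\hat g$ comes from $\pi_n(T_g)$. If $\hat g$ comes from $\pi_n(T_g)$ then $g$ comes from $\psi_{n+1}(\Su X)$.
\item \emph{The comparison theorem} (Theorem \ref{main}). Suppose $Z$ has codimension at least $c\geq3$ and $U$ is $(c-1)$-connected. The homotopy fibre over $g$ of transversal suspension maps to the homotopy fibre over $\hat g$ of ordinary suspension by a $(3c-n-3)$-connected map. This estimate is optimal.
\end{enumerate}
It follows that, under the last hypotheses, $E$ is bijective for $n\leq 2c-2$ and onto for $n=2c-1$. Beyond this range its image and fibres are described by a Hopf invariant and an EHP sequence. We allow arbitrary boundary conditions, and so also obtain the stabilisation of transversal homotopy categories. For spheres this confirms Woolf's prediction.

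Much is known when $U$ is contractible and $f^{-1}Z$ is a manifold. The second result is then essentially Browder's embedding theorem \cite{BrEmb}, and our proof builds on his construction of the complement. The third belongs with the metastable embedding theory of Haefliger \cite{Hae}, Levine \cite{Lev} and Dax \cite{Dax}, and with the interpretation of double points as Hopf invariants \cite{KS}. For Poincar\'e embeddings the comparison with collapse maps was developed by Williams \cite{Wil} and Klein \cite{Kl1,Kl2}, the latter at the level of spaces. Proposition \ref{collapse} is a smooth counterpart of their results and will not surprise experts. The contribution here is the theory for arbitrary targets, where the singularities of the pre-image vary in families and the map of the complement to $U$ interacts with the embedding. Earlier sequels to \cite{Woolf} treat projective spaces \cite{Smyth} and categorical foundations \cite{SW}. We neither use nor address the Tangle Hypothesis.

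The contents are as follows. In \S\ref{prelim} we fibre the space of transversal maps over a space of germs and construct $T_f$. The stable monoids are computed in \S\ref{sec stable}, and \S\ref{sec all} proves the second result by surgery. The comparison theorem and its consequences occupy \S\ref{sec meta}, which ends with the example of spheres. Appendix \ref{app} proves the estimate for collapse maps, using a disjunction theorem of Goodwillie and Klein.

\section{Preliminaries}\label{prelim}

\subsection{Connectivity}\label{conn}

A map is \emph{$k$-connected} if all its homotopy fibres are $(k-1)$-connected, where $(-1)$-connected means non-empty. A cubical diagram is \emph{$k$-cartesian} if the map from its initial vertex to the homotopy limit of the others is $k$-connected. For a square this says that all the induced maps of vertical homotopy fibres are $k$-connected. A map of cubes is a cube of one dimension more, and for maps of cubes $\mathcal A\to\mathcal B\to\mathcal C$ we have these rules \cite[\S1]{Good}.
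\begin{description}
\item[(C1)] If $\mathcal B$ and $\mathcal A\to\mathcal B$ are $k$-cartesian then so is $\mathcal A$.
\item[(C2)] If $\mathcal A$ is $k$-cartesian and $\mathcal B$ is $(k+1)$-cartesian then $\mathcal A\to\mathcal B$ is $k$-cartesian.
\item[(C3)] If $\mathcal A\to\mathcal C$ is $k$-cartesian and $\mathcal B\to\mathcal C$ is $(k+1)$-cartesian then $\mathcal A\to\mathcal B$ is $k$-cartesian.
\end{description}
The Blakers--Massey theorem \cite[Theorem 2.3]{Good} says that a cube whose square faces are homotopy pushouts, and whose initial edges are $k_i$-connected, is $(1+\sum(k_i-1))$-cartesian.

Write $Q=\Omega^\infty\Sigma^\infty$, write $\pi^s_*$ for reduced stable homotopy, and put $Y^{[2]}=(Y\wedge Y)_{h\Z/2}$. If $Y$ is $(c-1)$-connected, with $c\geq2$, the James--Hopf maps $H$ give natural $(3c-2)$-connected maps
\begin{equation}\label{ehp}
Y\to\hofib\big(\Omega\Sigma Y\stackrel{H}{\to}\Omega\Sigma(Y\wedge Y)\big),\qquad
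Y\to\hofib\big(QY\stackrel{H}{\to}QY^{[2]}\big).
\end{equation}
These are the classical metastable EHP sequences; see \cite[Chapter XII]{Whi} and \cite{Mil}.

\subsection{Spaces of transversal maps}

Smoothness matters only near the strata, so we work in a class of spaces closed under suspension. A \emph{target} is a well-based space $(X,\star)$ with a closed subset $Z$ and an open neighbourhood $X^\circ\not\ni\star$ of $Z$, such that $X^\circ$ is a Whitney stratified manifold and $Z$ is the union of its strata of positive codimension. We always write $U=X-Z$. A continuous map from a manifold to $X$ is \emph{transversal} if it is smooth and transversal to the strata near the pre-image of $Z$. A family of such maps is required to be jointly continuous, jointly smooth near the pre-image of $Z$, and transversal for each value of the parameter. By a \emph{space} of smooth objects we mean the simplicial set of families of them.

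The suspension $\Su^rX$ is the target $X\wedge S^r$, where $S^r=\R^r\cup\{\infty\}$, with the strata of $Z\times\{0\}\subset X^\circ\times\R^r$. Let $U_r$ be the complement of these strata. Covering $X\times S^r-Z\times\{0\}$ by $U\times S^r$ and $X\times(S^r-0)$ shows that $\Sigma^rU\to U_r$ is a weak equivalence.

For a Whitney stratified manifold these conventions give the monoids and categories of \cite{Woolf}, by smooth approximation relative to a neighbourhood of the pre-image of $Z$. The same holds for suspensions, because the equivalences between a suspension and its `fattening' in \cite[\S2.3]{Woolf}, and the accompanying homotopies, preserve transversality.

We say $X$ is \emph{$c$-connective} if every stratum of $Z$ has codimension at least $c$ and $U$ is $(c-1)$-connected. Every target is $0$-connective and each suspension raises $c$ by one. The sphere $\Su^k$ with one point stratum is $k$-connective.

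Fix $n\geq1$, let $D=D^n$, and fix a transversal \emph{boundary condition} $b:\partial D\to X$. Let $\Tr_r=\Tr_r(X;b)$ be the space of transversal maps
$$g:D\times S^r\to\Su^rX$$
which equal $b\wedge1$ on $\partial D\times S^r$ and send $D\times\{\infty\}$ to $\star$; for $r=0$ these are just the maps $D\to X$ extending $b$. We take all smooth data to be products near $\partial D$, which affects no homotopy types. Suspension defines maps $E:\Tr_r\to\Tr_{r+1}$, with colimit $\Tr_\infty$. In the \emph{based case}, when $b$ is constant at $\star$,
$$\pi_0\Tr_r=\psi_{n+r}(\Su^rX)\qquad\text{and}\qquad\pi_0\Tr_\infty=\psi^{\rm S}_n(X).$$

\subsection{Germs}

A \emph{germ} is an $n$-manifold $V$ with a smooth transversal map $\varphi:V\to X^\circ$ for which $W=\varphi^{-1}Z$ is compact. We require $\partial V$ to be an open neighbourhood of $b^{-1}Z$ in $\partial D$ on which $\varphi=b$, and we identify a germ with its restrictions to neighbourhoods of $W$. To obtain a space $\G$ of germs we take $V$ to be a submanifold of $D\times\R^\infty$. A family of germs over a disc has a total manifold which submerses onto the disc and in which the pre-image of $Z$ is compact.

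For a compact codimension zero submanifold $N\subset V$ write $\partial_0N=N\cap\partial V$, and $\partial_1N$ for the closure of the rest of its boundary. Suppose the strata of $Z$ have codimension at least $c$, and put
$$q=n-c.$$
Call $N$ \emph{thin} if it is built from a collar on $\partial_0N$ by attaching handles of index at most $q$.

\begin{lemma}\label{nbhd}
\begin{enumerate}
\item In any germ, $W$ has arbitrarily small thin neighbourhoods.
\item In a family of germs over a disc, the pre-image of $Z$ has arbitrarily small neighbourhoods which are trivial smooth bundles, with compact fibre $N$ and constant $\partial_0N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any compact manifold neighbourhood of $W$ and a handle decomposition of it relative to $\partial_0$, with the handles in order of index. If the last handle has index greater than $q$ then its cocore has dimension less than $c$. As $W$ is a compact union of submanifolds of codimension at least $c$, a small isotopy moves the cocore off $W$. Deleting a narrow tubular neighbourhood of the cocore removes the handle. Repeating this proves the first part.

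For the second part we use the controlled flows from the proof of Thom's first isotopy lemma \cite{Mather}, chosen to be the coordinate flows near $\partial D$. They trivialise the family near the compact pre-image of $Z$, by a fibre-preserving homeomorphism which is a diffeomorphism off that pre-image. Transport a small compact manifold neighbourhood $N$ from one fibre. Since $\partial_1N$ misses $W$, the result is a smooth submanifold which, together with its boundary, submerses properly onto the disc. Ehresmann's theorem trivialises it smoothly.
\end{proof}

Let $N$ be a compact manifold neighbourhood of $W$ and let $B^r\subset\R^r$ be a closed ball about $0$. Define $F_r(N)$ to be the space of pairs $(e,g)$, where
$$e:N\times B^r\to D\times\R^r$$
is an embedding extending the inclusion of $\partial_0N\times B^r$, and $g\in\Tr_r$ satisfies
\begin{equation}\label{standard}
g\circ e=\varphi\times1\qquad\text{and}\qquad g^{-1}(Z\times\{0\})=e(W\times\{0\}).
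\end{equation}
Shrinking $N$ and $B^r$ gives a directed system of such spaces. Suspension $(e,f)\mapsto(e\times1,f\wedge1)$ maps $F_0(N)$ to $F_r(N)$.

\begin{proposition}\label{fibration}
For each germ there are homotopy fibre sequences, compatible with suspension,
$$\mathrm{colim}_{N,B^r}\,F_r(N)\longrightarrow\Tr_r\longrightarrow\G.$$
\end{proposition}
\begin{proof}
Let $\Tr'_r$ be the space of quadruples $(V,\varphi,e,g)$ in which $e$ is the germ along $W\times\{0\}$ of an embedding of $V\times\R^r$, standard on the boundary and satisfying (\ref{standard}). The fibre of $\Tr_r'\to\G$ is the stated colimit.

We first show that $\Tr'_r\to\Tr_r$ is a weak equivalence. Take a family $g$ over a disc $P$, lifted near $\partial P$. Near the pre-image of $Z\times\{0\}$ the $\R^r$-component of $g$ is a submersion. Its zero set $V$, with $\varphi=g|_V$, is a family of germs. Extend the given embedding of $V$ in $D\times\R^\infty$ and the given tubular neighbourhood $e$ over $P$, so that
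$$g\circ e(x,v)=(\gamma(x,v),v).$$
Let $\lambda$ be a cut-off function of small support which equals $1$ near $W\times\{0\}$, and replace $\gamma(x,v)$ by $\gamma\big(x,(1-t\lambda(x,v))v\big)$ for $0\leq t\leq1$. Neither $\varphi$ nor the $\R^r$-component changes, so this is a homotopy through transversal maps. It is stationary near $\partial P$ and $\partial D$, and at $t=1$ the family satisfies (\ref{standard}).

It remains to lift homotopies along $\Tr_r'\to\G$. Take a family of germs over $P\times[0,1]$ with a lift $(e_0,g_0)$ over $P\times\{0\}$. By Lemma \ref{nbhd} we may regard it as a family of maps $\varphi_t:N\to X$ from a fixed manifold, with $N$ and $B^r$ so small that $(e_0,g_0)$ satisfies (\ref{standard}) on $N\times B^r$. Put $e_t=e_0$ and define $g_t=\varphi_t\times1$ on its image. On the frontier of the image this is a homotopy in $U_r$. Extend it over the complement, relative to the boundary conditions, by the homotopy extension property.
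\end{proof}

\subsection{The Thom space of a germ}

For $N$ as above let
$$T_N=U\cup_{\partial_1N}N,$$
glued by $\varphi$. If $N'\subset N$ then $\varphi$ induces a map $T_N\to T_{N'}$. The \emph{Thom space} of the germ is the homotopy colimit of this system. Equivalently, it is the homotopy pushout of
$$U\longleftarrow V-W\longrightarrow V.$$
We write $T_g$ for the Thom space of the germ of $g\in\Tr_r$. For thin $N$, the space $T_N$ is obtained from $U$, up to homotopy, by attaching cells of dimension at least $c$. So $T_g$ is $(c-1)$-connected when $X$ is $c$-connective.

Similarly let $T_{N,r}$ be the result of gluing $N\times B^r$ to $U_r$. There is a map
$$\Sigma^rT_N\to T_{N,r}$$
which is the identity on $N\times B^r$ and is induced by $T_N\to X$ elsewhere. It is a weak equivalence, since the closed complements of $N\times B^r$ on the two sides are both equivalent to $\Sigma^rU$.

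A point $(e,g)\in F_r(N)$ defines a map $\hat g:D\times S^r\to T_{N,r}$, equal to $e^{-1}$ on the image of $e$ and to $g$ elsewhere. Its boundary values do not depend on $(e,g)$. Let $M_r(N)$ be the space of all continuous maps with these boundary values. Then
$$M_r(N)\simeq\Map_\partial(D,\Omega^r\Sigma^rT_N),$$
where the subscript indicates prescribed values on $\partial D$, and there is a commutative square
\begin{equation}\label{square}
\vcenter{\xymatrix{F_0(N)\ar[r]\ar[d]&M_0(N)\ar[d]\\ F_r(N)\ar[r]&M_r(N)}}
\end{equation}
compatible with shrinking $N$ and $B^r$.

In the based case a map $g\in\Tr_r$ thus has a class $\hat g\in\pi_{n+r}(\Sigma^rT_g)$. By the trivialisation in the proof of Lemma \ref{nbhd}, the pair $(T_g,\hat g)$ depends up to weak equivalence only on the class of $g$ in $\psi_{n+r}(\Su^rX)$.

\section{Stable transversal homotopy monoids}\label{sec stable}

In this section and the next we are in the based case. For large $r$, an isotopy class of embeddings of $V\times\R^r$ in $\R^{n+r}$ is the same as a homotopy class of stable framings of $V$. Let $\Fr_n(X)$ be the monoid of deformation classes of stably framed germs under disjoint union. The framed manifold $\partial N$, mapped to $U$ by $\varphi$, represents an element of $\pi^s_{n-1}(U)$. Different choices of $N$ are bordant over $U$, so we obtain a homomorphism $\partial:\Fr_n(X)\to\pi^s_{n-1}(U)$. The classes which miss $Z$ give a homomorphism $\pi_n^s(U)\to\psi^{\rm S}_n(X)$.

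\begin{theorem}\label{stable}
For any target $X$ the sequence
$$\pi^s_n(U)\to\psi^{\rm S}_n(X)\to \Fr_n(X)\stackrel{\partial}{\to}\pi^s_{n-1}(U)$$
is exact, in the sense that the middle map has image $\partial^{-1}(0)$ and its non-empty fibres are the orbits of $\pi^s_n(U)$.
\end{theorem}
\begin{proof}
By isotopy extension and the last paragraph of the proof of Proposition \ref{fibration}, any deformation of $(V,\varphi,e)$ is covered by a homotopy of $g$. So fix $N$ and $e$, with $r>n+2$. A map $g$ satisfying (\ref{standard}) is an extension of a given map $\partial C\to U_r$ over the closed complement $C$ of $e(N\times B^r)$ in $S^{n+r}$.

The space $U_r$ is $(r-1)$-connected. With any coefficients, $H^i(C,\partial C)=H^i(S^{n+r},N)$ vanishes for $n+1<i<n+r$ and is the coefficient group for $i=n+r$. Hence there is a single obstruction, in $\pi_{n+r-1}(U_r)=\pi^s_{n-1}(U)$. When it vanishes, the homotopy classes of extensions are permuted transitively by $\pi_{n+r}(U_r)=\pi^s_n(U)$, acting by the monoid product.

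To identify the obstruction, extend over the complement of a ball in $C$. This is a framed bordism over $U_r$ from the sphere carrying the obstruction to $\partial(N\times B^r)$. The latter represents the $r$-fold suspension of the class of $\partial N\to U$, up to sign.
\end{proof}

The proof shows slightly more. Two classes represented with the same $N$ and $e$ differ by some $u\in\pi^s_n(U)$, and their classes in $\pi^s_n(T_N)$ differ by the image of $u$.

\section{Desuspension up to one step}\label{sec all}

The next result needs no hypothesis on $U$.

\begin{theorem}\label{onestep}
Suppose the strata of $Z$ have codimension at least $2$, and $n\geq4$. For $g\in\psi_n^{\rm S}(X)$ each of the following statements implies the next.
\begin{enumerate}
\item $g$ is in the image of $\psi_n(X)$.
\item $\hat g\in\pi^s_n(T_g)$ is in the image of $\pi_n(T_g)$.
\item $g$ is in the image of $\psi_{n+1}(\Su X)$.
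\end{enumerate}
\end{theorem}

Applied to the targets $\Su^rX$, this shows that the least $r$ for which $g$ comes from $\psi_{n+r}(\Su^rX)$ either equals the least $r$ for which $\hat g$ comes from $\pi_{n+r}(\Sigma^rT_g)$, or exceeds it by one.

\begin{proof}
The first implication follows from (\ref{square}). For the second, choose a thin neighbourhood $N$ so small that $g$ is represented in $F_r(N)$, for large $r$, and some $\alpha\in\pi_n(T_N)$ stabilises to $\hat g\in\pi^s_n(T_N)$. Give $N$ the stable framing determined by $g$. The image $\alpha_0\in\pi_n(N/\partial N)$ of $\alpha$ then stabilises to the fundamental class of $N$. Put $A=N\times B^1$, mapped to $\Su X$ by $\varphi\times1$. We will complete $A$ to a sphere whose remaining part maps to $U_1$.

\emph{A homotopy complement.} Cut $\Sigma T_N$ into two cones along a copy of $T_N$ which runs up the sides of $A$ and over its top. The upper cone misses the interior of $A$. The complement of that interior in the lower cone is homotopy equivalent, relative to $\partial A$, to the finite complex $K$ obtained from $\partial A$ by coning off the bottom copy of $N$. We have $K\simeq N/\partial N$, and the map $T_N\to K$ along the cut is the collapse of $U$. The union $A\cup_{\partial A}K$ is contractible, so
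\begin{equation}\label{cofibre}
K\to U_1\to T_{N,1}
\end{equation}
is a homotopy cofibre sequence. Coning off $\alpha$ in the upper cone extends its first map to
$$C=K\cup_{\alpha_0}e^{n+1}\longrightarrow U_1.$$
Then $A\cup_{\partial A}C\simeq S^{n+1}$, and the map $A\cup C\to T_{N,1}\simeq\Sigma T_N$ represents $\Sigma\alpha$. In particular $A\cup C\to A/\partial A$ represents the stable fundamental class of $A$. Duality for $A$ and for $S^{n+1}$, with the five lemma, shows that $(C,\partial A)$ satisfies integral Poincar\'e duality. Moreover $C$ is simply connected, because $N/\partial N$ is built from cells of dimension at least $2$.

\emph{A framed complement.} Let $\iota$ be the framed bordism class of the equivalence $S^{n+1}\to A\cup C$. Its image in the bordism of $(A\cup C,A)$, which is that of $(C,\partial A)$, has boundary $-[\partial A]$. So this image is represented by a framed manifold $C'\to C$ whose boundary is identified with $\partial A$. The class of $A\cup C'\to A\cup C$ differs from $\iota$ by a class coming from $A$. Since $A\to A\cup C$ is null-homotopic, we can add to $C'$ a closed manifold mapped to a point and so arrange that $A\cup C'$ represents $\iota$.

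The closed framed manifold $A\cup C'$ maps transversally to $\Su X$. The Pontrjagin--Thom construction turns it into a class $g'\in\psi^{\rm S}_n(X)$, which depends only on the framed bordism class of $C'\to U_1$ relative to the boundary. The classes $g$ and $g'$ are represented with the same framed $N$, and both have the class of $\alpha$ in $\pi_n^s(T_N)$. By the observation after Theorem \ref{stable} they differ by an element of the kernel of $\pi^s_n(U)\to\pi^s_n(T_N)$. By (\ref{cofibre}) this element comes from $\pi^s_{n+1}(K)$. Adding to $C'$ a corresponding closed framed manifold over $K$, we achieve $g'=g$. As $K\to A\cup C$ is null-homotopic, $A\cup C'$ still represents $\iota$.

\emph{Surgery.} Now $C'\to C$ is a degree one normal map which is the identity on the boundary. Its target is simply connected and its dimension is $n+1\geq5$. Such a map is normally bordant, relative to the boundary, to a homotopy equivalence if its signature or Kervaire obstruction vanishes, and these obstructions add under gluing \cite[II.1]{BrBook}. Gluing on the identity of $A$ gives a map bordant to a homotopy equivalence, so the obstruction is zero. We may therefore assume that $C'\to C$ is a homotopy equivalence.

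Then $A\cup C'$ is a framed homotopy sphere. Form the connected sum, inside $C'$, with its inverse in the group of framed homotopy spheres, mapping the new summand to a point of $U_1$. This does not change $g'$, and produces the standard framed $S^{n+1}$. We obtain a transversal map $S^{n+1}\to\Su X$ with stable class $g$. It can be made based because $U_1$ is path-connected.
\end{proof}

\section{The metastable range}\label{sec meta}

\subsection{The comparison theorem}

We return to an arbitrary boundary condition $b$.

\begin{theorem}\label{main}
Let $X$ be $c$-connective with $c\geq3$, and let $1\leq r\leq\infty$. For each $g\in\Tr_r$ the square (\ref{square}) induces a $(3c-n-3)$-connected map
$$\hofib_g(\Tr_0\to\Tr_r)\longrightarrow
\hofib_{\hat g}\big(\Map_\partial(D,T_g)\to\Map_\partial(D,\Omega^r\Sigma^rT_g)\big).$$
\end{theorem}

We compare (\ref{square}) with the square obtained by crushing $U$ to a point. Let $\Emb_r(N)$ be the space of embeddings $e$ occurring in the definition of $F_r(N)$, and define $\Col_r(N)$ like $M_r(N)$ but with $T_{N,r}/U_r$ in place of $T_{N,r}$. An embedding has a collapse map, giving a commutative square
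$$\Theta(N):\qquad\vcenter{\xymatrix{\Emb_0(N)\ar[r]\ar[d]&\Col_0(N)\ar[d]\\ \Emb_r(N)\ar[r]&\Col_r(N).}}$$
The following is proved in Appendix \ref{app}.

\begin{proposition}\label{collapse}
If $N$ is thin and $c\geq3$ then $\Theta(N)$ is $(3c-n-3)$-cartesian.
\end{proposition}

The next step restores $U$. It uses only that $U$ is $(c-1)$-connected and receives the prescribed boundary values.

\begin{proposition}\label{open}
If $N$ is thin, $c\geq3$ and $U$ is $(c-1)$-connected then the square
$$\xymatrix{F_0(N)\ar[r]\ar[d]&M_0(N)\ar[d]\\ \Emb_0(N)\ar[r]&\Col_0(N)}$$
is $(3c-n-3)$-cartesian.
\end{proposition}
\begin{proof}
Put $\kappa=3c-n-3$. The left map is a fibration by isotopy extension. Fix an embedding, identify $N$ with its image, and let $C\subset D$ be the closed complement, so that $T_N/U=D/C$. Let $Y\to D$ be the fibration obtained as the homotopy pullback of $T_N\to D/C$ along the collapse map, and let $\Phi$ be its fibre. There is a section of $Y$ over $N$ and a map $C\times U\to Y$ over $C$. Writing $\Gamma$ for sections with prescribed boundary values, the map of vertical homotopy fibres is
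\begin{equation}\label{sections}
\Gamma(C;C\times U)\to\Gamma(D;Y),
\end{equation}
given by extending by the section over $N$. We must show that it is $\kappa$-connected.

We need two estimates. First, Blakers--Massey for the cofibre sequence $U\to T_N\to D/C$ shows that $U\to\Phi$ is $(2c-2)$-connected. Second, the total homotopy cofibre of
\begin{equation}\label{cosq}
\vcenter{\xymatrix{C\times U\ar[r]\ar[d]&Y\ar[d]\\ C\ar[r]&D}}
\end{equation}
is $(3c-2)$-connected. To see this let $\Lambda$ be the homotopy fibre of $D\to D/C$. Pulling the same cofibre sequence back to $D$ shows that (\ref{cosq}) becomes a homotopy pushout when $C$ is replaced by $\Lambda$. So its total cofibre is the smash product of $\Sigma U$ with the cofibre of $C\to\Lambda$. Since $C\to D$ is $(c-1)$-connected, Blakers--Massey shows that $C\to\Lambda$ is $(2c-3)$-connected. The estimate follows because $\Sigma U$ is $c$-connected.

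We now linearise. For an unbased space $J$ let $LJ$ be the homotopy fibre over $1$ of $Q(J_+)\to QS^0$. It is a torsor for $\Omega^\infty\bar J$, where $\bar J$ is the fibre of $\Sigma^\infty J_+\to\Sigma^\infty S^0$. Any choice of basepoint identifies $J\to LJ$ with $J\to QJ$. Applying $L$ fibrewise gives a square
\begin{equation}\label{linsq}
\vcenter{\xymatrix{\Gamma(C;C\times U)\ar[r]\ar[d]&\Gamma(D;Y)\ar[d]\\ \Gamma(C;C\times LU)\ar[r]&\Gamma(D;LY).}}
\end{equation}
By (C1) it is enough to show that the bottom map is $\kappa$-connected and the square is $\kappa$-cartesian.

The bottom map is affine. Its linear part is extension by zero, from the spectrum of sections of $\bar U$ over $(C,\partial C)$ to the spectrum of sections of the fibrewise $\bar Y$ over $(D,\partial D)$. Each of its homotopy fibres is the space of null-homotopies of a point in $\Omega^\infty$ of the cofibre of the linear part. Poincar\'e duality for parametrised spectra \cite[Chapters 18--19]{MS} identifies the sections over a compact parallelised $n$-manifold, relative to its boundary, with the $n$-fold desuspension of the homology, naturally for codimension zero inclusions. So the linear part is $\Sigma^{-n}$ of
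$$\hofib\big(\Sigma^\infty(C\times U)_+\to\Sigma^\infty C_+\big)\longrightarrow\hofib\big(\Sigma^\infty Y_+\to\Sigma^\infty D_+\big).$$
Its cofibre is the $(n+1)$-fold desuspension of the total cofibre of (\ref{cosq}), and is therefore $\kappa$-connected. Hence the bottom map is $\kappa$-connected.

Finally fix $s\in\Gamma(C;C\times LU)$. Let $\Psi\to C$ and $\Psi'\to D$ be the fibrewise homotopy fibres of $U\to LU$ and $Y\to LY$ over $s$ and its image. The map of vertical fibres in (\ref{linsq}) factors as
$$\Gamma(C;\Psi)\to\Gamma(C;\Psi')\to\Gamma(D;\Psi').$$
By our first estimate $U^{[2]}\to\Phi^{[2]}$ is $(3c-2)$-connected. So by (\ref{ehp}) the map $\Psi\to\Psi'$ is $(3c-3)$-connected on fibres, and the first map above is $\kappa$-connected. The second is the inclusion of a fibre of restriction to the space of sections of $\Psi'$ over $N$, fixed on $\partial_0N$. The fibres of $\Psi'$ are $(2c-2)$-connected and $N$ is thin, so this space is $(2c-2-q)$-connected. As $2c-2-q=\kappa+1$, the second map is also $\kappa$-connected.
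\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r$ be finite and $N$ thin, and put $\kappa=3c-n-3$. The map from (\ref{square}) to $\Theta(N)$ is a cube. Its face with subscript $0$ is $\kappa$-cartesian by Proposition \ref{open}. The opposite face is the square of that proposition for $N\times B^r$ and $U_r$, regarding $D\times S^r$ as an $(n+r)$-disc with part of its boundary collapsed. Here $n$ and $c$ have both increased by $r$, so this face is $(\kappa+2r)$-cartesian. By (C2) the cube is $\kappa$-cartesian. By Proposition \ref{collapse} and (C1) so is (\ref{square}).

Now pass to the colimit over thin neighbourhoods, which are cofinal by Lemma \ref{nbhd}. By Proposition \ref{fibration} the homotopy fibres on the left become those of $\Tr_0\to\Tr_r$. The case $r=\infty$ follows by taking a further colimit.
\end{proof}

\subsection{The Freudenthal theorem}

\begin{corollary}\label{freud}
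Let $X$ be $c$-connective with $c\geq3$. For any boundary condition on $D^n$, the map $E:\Tr_0\to\Tr_1$ is $(2c-n-1)$-connected. In particular:
\begin{enumerate}
\item $\psi_n(X)\to\psi_{n+1}(\Su X)$ is bijective for $n\leq2c-2$ and onto for $n=2c-1$;
\item the suspension functor $\Psi_{n,n+1}(X)\to\Psi_{n+1,n+2}(\Su X)$ of transversal homotopy categories is an equivalence for $n+1\leq2c-2$.
\end{enumerate}
For an arbitrary target, $\psi_{n+r}(\Su^rX)\to\psi^{\rm S}_n(X)$ is bijective when $r\geq n+2$.
\end{corollary}
\begin{proof}
The map $T_g\to\Omega\Sigma T_g$ is $(2c-1)$-connected, so the right-hand side in Theorem \ref{main} is $(2c-n-2)$-connected. Since $3c-n-3\geq2c-n-1$, so is the left-hand side. This gives the first assertion and (1).

The morphisms between two objects of $\Psi_{n,n+1}(X)$ are the components of $\Tr_0(X;b)$ for a boundary condition on $D^{n+1}$, so the functor is fully faithful. It is essentially surjective by (1), because a homotopy through transversal maps is an isomorphism. For the last assertion apply (1) to the $r$-connective target $\Su^rX$ and its suspensions.
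\end{proof}

\begin{remark}
In the higher categories $\Psi_{k,k+m}(X)$ proposed in \cite[\S6]{Woolf}, the cells with a given boundary are the points of a space $\Tr_0(X;b)$, or its components in the top dimension. The corollary says that suspension is bijective on the components of all these spaces when $k+m\leq2c-2$. For $X=\Su^k$ this reads $k\geq m+2$, the range in the Stabilisation Hypothesis of Baez and Dolan \cite{BD}.
\end{remark}

\subsection{The EHP sequence}

In the based case define the \emph{Hopf invariant} of $g\in\psi_{n+1}(\Su X)$ to be
$$H(g)=H(\hat g)\in\pi_{n+1}(\Sigma T_g\wedge T_g).$$
Similarly a stable class $g\in\psi_n^{\rm S}(X)$ has a Hopf invariant $H(g)\in\pi^s_n(T_g^{[2]})$. The group varies with $g$. This is what allows an exact sequence to describe every fibre of a map of monoids, and not merely its kernel.

\begin{corollary}\label{cor ehp}
Let $X$ be $c$-connective with $c\geq3$, and let $g\in\psi_{n+1}(\Su X)$.
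\begin{enumerate}
\item If $n\leq3c-3$ then $g$ is a suspension if and only if $H(g)=0$.
\item If $n\leq3c-4$ and $g=Ef$ then there is a sequence
$$\pi_1(\Tr_1,g)\to\pi_{n+2}(\Sigma T_g\wedge T_g)\stackrel{P}{\to}\psi_n(X)\stackrel{E}{\to}\psi_{n+1}(\Su X)$$
with $P(0)=f$. It is exact in the sense that the first group acts on the underlying set of the second, and $P$ identifies the set of orbits with $E^{-1}(g)$.
\end{enumerate}
The same statements hold for $\psi_n(X)\to\psi^{\rm S}_n(X)$, with $\Tr_\infty$ and $\pi^s_{n+1}(T_g^{[2]})$ in place of $\Tr_1$ and $\pi_{n+2}(\Sigma T_g\wedge T_g)$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} and (\ref{ehp}) there is a $(3c-n-3)$-connected map from $\hofib_g(\Tr_0\to\Tr_1)$ to the space of null-homotopies of $H(\hat g)$. It is onto on components when $n\leq3c-3$, and bijective on components when $n\leq3c-4$. Now use the exact sequence of a homotopy fibre. The stable case is the same.
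\end{proof}

For example, in the first unstable dimension $n=2c-1$ the desuspensions of a stable class $g$ form a quotient of the set
$$\big(H_cT_g\otimes H_cT_g\big)\big/\big(x\otimes y-(-1)^c\,y\otimes x\big).$$
When $U$ is contractible and $W$ is a manifold this records linking and self-linking numbers. When $W$ is empty it records Whitehead products in $U$.

\subsection{An example: spheres}

Take $X=\Su^k$ and $n=m+k$. A germ is a closed $m$-manifold $W$ with a trivialised neighbourhood $W\times\R^k$. The space $U$ is contractible and the Thom space is $\Sigma^kW_+$.

\begin{corollary}
The monoid $\psi^{\rm S}_{m+k}(\Su^k)$ consists of the closed stably framed $m$-manifolds, up to diffeomorphism preserving the homotopy class of the framing. For $k\geq3$ the map to it from $\psi_{m+k}(\Su^k)$ is
\begin{enumerate}
\item bijective when $k\geq m+2$;
\item onto but not injective when $k=m+1$;
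\item onto when $k=m$ if and only if $m\neq3,7$.
\end{enumerate}
\end{corollary}
\begin{proof}
The description of the stable monoid is Theorem \ref{stable}. Corollary \ref{freud} gives (1) and the surjectivity in (2). The Hopf link and the unlink of two standard $m$-spheres in $\R^{2m+1}$ have the same stable class, which completes (2).

For (3) it is enough to consider connected $W$. Then $\Sigma^kW_+\to S^k$ induces an isomorphism on the groups $\pi^s_{2k}\big((-)^{[2]}\big)$ containing the stable Hopf invariants. Since $2k\leq3k-3$, Corollary \ref{cor ehp} shows that $W$ comes from $\psi_{2m}(\Su^m)$ exactly when its bordism class comes from $\pi_{2m}(S^m)$. The map $\pi_{2m}(S^m)\to\pi_m^s(S^0)$ is onto unless $\pi_{2m+1}(S^{m+1})$ has an element of Hopf invariant one, which happens exactly for $m=1,3,7$ \cite{Adams}.
\end{proof}

\begin{remark}
The estimate in Theorem \ref{main} cannot be improved. Take $X=\Su^n$, so that $c=n$, and let $W$ be three points and $r=\infty$. The transversal fibre has the configuration space of three points in $\R^n$ as a factor. The Whitehead product of the spheres along which the third point circles the other two is a non-zero element of $\pi_{2n-3}$ which dies on forgetting any one point. By (\ref{ehp}), $\pi_{2n-3}$ of the ordinary fibre is a stable homotopy group of $(S^n\vee S^n\vee S^n)^{[2]}$, and so is detected on pairs of wedge summands. The comparison map is therefore not injective on $\pi_{2n-3}$.
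\end{remark}

\appendix
\section{Collapse maps of handlebodies}\label{app}

We prove Proposition \ref{collapse}. If $q<0$ then $N$ is empty, so assume $n\geq c\geq3$. The argument is the handle induction of embedding calculus \cite{GW,GK}. It rests on two quoted results.
\begin{description}
\item[Multiple disjunction {\cite[Theorems B and C]{GK}}.] Let $P$ be a compact $m$-manifold triad with $\partial_0P$ embedded in the boundary of an $m$-manifold $M$. Attach disjoint handles $Q_1,\ldots,Q_j$ of indices $q_i\leq m-3$ to $\partial_1P$, where $j\geq2$, and write $Q_S=\bigcup_{i\in S}Q_i$. Then the cube of spaces of embeddings $P\cup Q_S\to M$ relative to $\partial_0P$ is $\big(3-m+\sum(m-q_i-2)\big)$-cartesian.
\item[James's theorem \cite{James}.] The relative $J$-homomorphism
$$\pi_i\big(O(n+r),O(n)\big)\to\pi_i\big(\Omega^{n+r}S^{n+r},\Omega^nS^n\big)$$
is bijective for $i<2n-2$ and onto for $i=2n-2$.
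\end{description}

The square $\Theta(P)$ is defined for any $n$-manifold $P$ built from the collar $P_0=\partial_0N\times[0,1]$ by attaching handles of index at most $q$. It is contravariant in $P$, by restricting embeddings and collapsing further, and it takes isotopy equivalences to weak equivalences. Given disjoint handles $Q_1,\ldots,Q_j$ on $\partial_1P$, of indices $q_i\leq q$, let $\Theta(P;Q_1,\ldots,Q_j)$ be the $(j+2)$-cube $S\mapsto\Theta(P\cup Q_S)$. Put
$$\kappa_j=2n-3-(3-j)q.$$
Since $\kappa_0=3c-n-3$, the proposition is the case $j=0$ of the following lemma.

\begin{lemma}
For $0\leq j\leq3$ the cube $\Theta(P;Q_1,\ldots,Q_j)$ is $(\kappa_j-\sum q_i)$-cartesian.
\end{lemma}
\begin{proof}
We use downward induction on $j$. In what follows $m$ is $n$ or $n+r$, according to the row of $\Theta$ under discussion.

\emph{Three handles.} By multiple disjunction the cube of embedding spaces is $(2m-3-\sum q_i)$-cartesian. The targets of the collapse maps form a cube obtained from its initial vertex by coning off three spheres, of dimensions $m-q_i$. By Blakers--Massey this cube is $(3m-2-\sum q_i)$-cartesian. Hence the cube of spaces $\Col$, which consist of maps from an $m$-disc relative to its boundary, is $(2m-2-\sum q_i)$-cartesian. Applying (C2) to each row, and then to the map between the rows, proves the case $j=3$.

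Now let $j\leq2$ and assume the lemma for $j+1$.

\emph{Discs beside a collar.} Suppose that $P=P_0$ and every $q_i$ is zero. We show that the cube is $(2n-3)$-cartesian, which is enough. The embedding spaces of $P_0$ are contractible and so is $P_0/\partial_1P_0$. This settles $j=0$ and lets us discard the collar. For $j=1$ the two rows become the maps $J:O(m)\to\Omega^mS^m$, and James's theorem applies.

For $j=2$ consider, in each row, the homotopy fibres of restriction to the two discs separately. The collapse construction induces a map between them,
$$S^{m-1}\to\Omega^m\hofib(S^m\vee S^m\to S^m\times S^m)\simeq\Omega^m\Sigma(\Omega S^m\wedge\Omega S^m).$$
Here $S^{m-1}$ parametrises the direction from one disc to the other. The group $\pi_{m-1}$ of the target is infinite cyclic, generated by the Whitehead product and detected by the linking number of the pre-images of points in the two spheres. In our family these pre-images are the tracks of the two centres, which link once. So the map is, up to sign, the composite
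$$S^{m-1}\to\Omega^mS^{2m-1}\to\Omega^m\Sigma(\Omega S^m\wedge\Omega S^m)$$
of suspension and the inclusion of the bottom cell. Both maps are $(2m-3)$-connected. Applying (C2) to the map between the rows finishes this case.

\emph{Discs beside any $P$.} Suppose every $q_i$ is zero, and induct on the number of handles of $P$. Write $P=P'\cup Q$, with $Q$ the last handle. The map
$$\Theta(P;Q_1,\ldots,Q_j)\to\Theta(P';Q_1,\ldots,Q_j)$$
is the cube $\Theta(P';Q,Q_1,\ldots,Q_j)$. This is $\kappa_j$-cartesian because $\kappa_{j+1}-q=\kappa_j$. Now use (C1).

\emph{Handles of positive index.} Induct on $\sigma=\sum q_i$, and suppose $q_1>0$. We omit $Q_2,\ldots,Q_j$ from the notation. Cut $Q_1$ into three parallel slabs $A$, $B$ and $A'$, so that the middle slab $B$ is a $(q_1-1)$-handle on $P$, and $A$ and $A'$ are disjoint $q_1$-handles on $P\cup B$. Either of $A$ and $A'$ cancels $B$.

The cube $\Theta(P\cup B;A,A')$ is $(\kappa_{j+1}-\sigma-q_1)$-cartesian, and hence $(\kappa_j-\sigma)$-cartesian. It is the map
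$$\Theta(P\cup B\cup A';A)\to\Theta(P\cup B;A).$$
Since $P\subset P\cup B\cup A'$ is an isotopy equivalence, the source is equivalent to $\Theta(P;Q_1)$. By (C1) it remains to show that the target is $(\kappa_j-\sigma)$-cartesian. It is the first map in
$$\Theta(P\cup B\cup A)\to\Theta(P\cup B)\to\Theta(P).$$
The composite is an equivalence, and the second map is $(\kappa_j-\sigma+1)$-cartesian by induction on $\sigma$. So (C3) completes the proof.
\end{proof}

\end{document}
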